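\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gothM}{\mathfrak{M}}
\newcommand{\MG}{\gothM_{\mathrm{G}}}
\newcommand{\MRU}{\gothM_{\mathrm{RU}}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title[Two components of $\overline\gothM_{1,3}$]{On the intersection of two components of $\overline\gothM_{1,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
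Coughlan, Franciosi, Pardini, Rana and Rollenske showed that two components of the moduli space of stable surfaces with $K^2=1$ and $\chi=3$ cross along a divisor. We give a short proof that needs neither the canonical ring nor a computer. The obstruction space is one-dimensional: a sign shows that the surfaces in the divisor are smoothable, and a residue shows that the crossing is transversal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli space of stable surfaces compactifies Gieseker's moduli space of surfaces of general type, but it can have components that contain no smooth surface. This happens already for I-surfaces, the stable surfaces with $K^2=1$, $p_g=2$ and $q=0$. Besides the closure $\MG$ of the Gieseker space, which is irreducible of dimension $28$, the space $\overline\gothM_{1,3}$ has a second component $\MRU$ of the same dimension \cite[Cor.~1.2]{FPRR}. It is the closure of the locus of \emph{RU-surfaces}: the I-surfaces whose only singular point has type $\frac1{25}(1,14)$, first found by Rana and Urz\'ua \cite{RU}. Each of them is either \emph{nodal} or \emph{cuspidal} (Example \ref{ex: RU}).

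The main theorem of \cite{CFPRR}, conjectured in \cite{FPRR}, says that the cuspidal RU-surfaces are smoothable and form a divisor along which the two components meet transversally. We prove it in the following precise form, where $\Def(X)$ is the base of the semiuniversal $\QQ$-Gorenstein deformation.

\begin{thm}\label{thm: main}
Let $X$ be an RU-surface.
\begin{enumerate}
\item If $X$ is nodal, then $\Def(X)$ is smooth of dimension $28$ and parametrises only nodal RU-surfaces.
\item If $X$ is cuspidal, then there is an isomorphism of analytic germs
\[\Def(X)\cong(\lambda\theta=0)\subset(\CC^{29},0),\]
where $\lambda,\theta$ are two of the coordinates. The fibres over $\lambda\ne0$ are smooth. The fibres over $\lambda=0$ are RU-surfaces, cuspidal exactly when $\theta=0$.
\end{enumerate}
Thus an RU-surface lies on $\MG$ if and only if it is cuspidal. The cuspidal surfaces form an irreducible locus of dimension $27$, along which the components $\MG$ and $\MRU$ of the moduli stack are smooth and cross transversally.
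\end{thm}

As in \cite{CFPRR}, we do not classify the more singular common limits of the two components. The proof has three steps.
\begin{enumerate}
\item Homogenising a Weierstrass equation presents $X$ as a hypersurface of degree $51$ in $\PP(1,3,17,25)$. The Euler sequence shows that $H^2(T_X)^\vee$ is spanned by one explicit form $\eta$. (Section \ref{sec: hypersurface})
\item A cuspidal surface has an involution that preserves the local smoothing and changes the sign of $\eta$. Hence the local smoothing is unobstructed. (Section \ref{sec: smoothing})
\item The residue of $\eta$ against the local smoothing is a unit times one coefficient $\theta$ of the equation. This gives $\lambda\theta=0$. (Section \ref{sec: transversal})
\end{enumerate}
Section \ref{sec: two} is not needed for the theorem. It recovers the complementary results of \cite{CFPRR} on surfaces with two T-singularities.

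The proof in \cite{CFPRR} extracts the canonical ring of $X$ from the Cox ring of a toric threefold. The ring has codimension five and fourteen relations, and it is identified with the help of a computer calculation of its free resolution. The smoothing is then an explicit deformation of the relations. Our argument replaces all of this and also determines the scheme structure of $\Def(X)$, but it does not produce equations for the smoothing.

Several ingredients are borrowed. The hypersurface model of the general RU-surface, and the link between $\theta$ and the involution, appear in \cite[\S3.7]{CFPRR}, where they are not used for the smoothing. We derive the model directly, for every RU-surface. That a smoothable I-surface must carry an involution was shown in \cite{FPRR}. Smoothing a surface together with an involution is a familiar technique; see for instance \cite{AEHK}. Finding the quadratic term of a single Kuranishi equation is the method of Horikawa for quintics \cite{Horikawa}, carried over to stable quintics by Rana \cite{Rana}.

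\section{Preliminaries}

The ground field is $\CC$, local arguments are analytic, and all deformations are $\QQ$-Gorenstein. We use the following standard facts; see \cite[\S\S2--4]{Hacking}.

Let $X$ be a stable surface with only T-singularities, that is, rational double points and points
\[\tfrac1{dn^2}(1,dna-1)\cong(xy=u^{dn})\subset\tfrac1n(1,-1,a),\qquad \gcd(a,n)=1.\]
The group $\Aut X$ is finite, so $H^0(T_X)=0$, and near $X$ the moduli stack is $[\Def(X)/\Aut X]$. Let $\cT^1$ be the sheaf of local first order deformations. Since the index one covers are isolated hypersurface singularities, the local-to-global spectral sequence gives an exact sequence
\begin{equation}\label{eq: local-global}
0\to H^1(T_X)\to\TT^1\to H^0(\cT^1)\to H^2(T_X)\to\TT^2\to0
\end{equation}
for the tangent space $\TT^1$ and the obstruction space $\TT^2$. The germ $\Def(X)$ is cut out in $(\TT^1,0)$ by $\dim\TT^2$ equations without linear terms.

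We write the singularity $\frac1{25}(1,14)$ as $\frac1{25}(3,17)$, with coordinates $t,s$. Put $x=t^5$, $y=s^5$, $u=ts$. Its semiuniversal deformation is the smoothing
\begin{equation}\label{eq: local}
(xy=u^5+\lambda)\subset\tfrac15(3,2,4)\times\CC_\lambda .
\end{equation}
Any deformation of this point is the pullback of \eqref{eq: local} by a function on the base, which we again call $\lambda$. The ideal $(\lambda)$ is independent of choices, since it defines the image of the relative singular scheme $x=y=u^4=\lambda=0$ of the index one cover.

\section{The obstruction space of an RU-surface}\label{sec: hypersurface}

By \cite[Thm.~1.1]{FPRR}, the RU-surfaces are the surfaces obtained as follows.

\begin{exam}\label{ex: RU}
Take an elliptic surface $Y\to\PP^1$ with $p_g=2$, a section $A$, and irreducible fibres. Choose a singular fibre $\Phi$. Blow up its singular point $q$, and then the point of the exceptional curve given by a tangent direction of $\Phi$ at $q$. Let $E$ be the second exceptional curve. The strict transforms $A,B,C$ of the section, of $\Phi$ and of the first exceptional curve form a chain with self-intersections $-3,-5,-2$. Contracting this chain gives $X$, which is called nodal or cuspidal according to the type of $\Phi$.
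\end{exam}

\subsection{The equation}
Let $S=\CC[e,t,s,z]$ with weights $1,3,17,25$. A form of degree $51$ can be written as
\begin{equation}\label{eq: F}
F=eG+\alpha s^3+\theta t^3sz+\tau t^{17},\qquad G=\gamma z^2+\dots\in S_{50}.
\end{equation}
It defines a surface $X_F\subset\PP(1,3,17,25)$, called quasismooth if its affine cone is smooth away from the origin.

Smoothness along the $s$-, $z$- and $t$-axes requires $\alpha\gamma\tau\neq0$. This condition gives smoothness at all nonzero points with $e=0$: there $F_z=F_s=F_t=0$ forces $s=t=0$, and then $F_e=\gamma z^2\ne0$. So $X_F$ is quasismooth if and only if $\alpha\gamma\tau\ne0$ and its chart $e=1$ is smooth. In that case its only singular point is $P=(0:0:0:1)$. Solving for $e$ in the chart $z=1$ identifies $P$ with $\frac1{25}(3,17)$, with coordinates $t,s$.

\begin{lem}\label{lem: hypersurface}
The RU-surfaces are exactly the quasismooth surfaces $X_F$, and $X_F$ is cuspidal if and only if $\theta=0$.
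\end{lem}

\begin{proof}
Assume $\alpha\gamma\tau\neq0$ and rescale so that $\gamma=1$, $\alpha=-1$. The chart $e=1$ is
\begin{equation}\label{eq: W}
z^2+a_1sz+a_3z=s^3+a_2s^2+a_4s+a_6,
\end{equation}
where the $a_i\in\CC[t]$ are arbitrary subject to $\deg a_1\le3$, $\deg a_i\le3i-1$ for $i>1$, and $\deg a_6=17$. This is the Weierstrass equation of an elliptic surface $Y\to\PP^1_t$ with $\chi=3$. In the coordinates $v=1/t$, $p=s/t^6$, $r=z/t^9$ it becomes
\begin{equation}\label{eq: infinity}
r^2+\theta pr-p^3=v\,g(v,p,r),\qquad g(0)=-\tau\ne0.
\end{equation}
So the fibre $\Phi=(v=0)$ has a node ($\theta\ne0$) or a cusp ($\theta=0$) at the origin $q$, with $r=0$ as a tangent, and $Y$ is smooth at $q$ with local coordinates $p,r$. If $X_F$ is quasismooth, then $Y$ is smooth and we have the data of Example \ref{ex: RU}.

All such data arise in this way. Indeed, a surface $Y$ with irreducible fibres is its own Weierstrass model. Place $\Phi$ over $t=\infty$, and use a substitution $s\mapsto s+c_1t^6$, $z\mapsto z+c_2t^3s+c_3t^9$ to move $q$ to the origin and the chosen tangent to $r=0$. This gives \eqref{eq: infinity}, with $g(0)\ne0$ because $Y$ is smooth.

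It remains to identify the resulting RU-surface $X$ with $X_F$. Both contain the affine surface \eqref{eq: W}, which is $Y\setminus(A\cup\Phi)$. The complements are irreducible curves, namely the image of $E$ and the curve $e=0$. At a general point of $E$ we have coordinates $p$ and $\rho=r/p^2$, with $E=(p=0)$. By \eqref{eq: infinity}, $v$ vanishes to order $3$ on $E$, so $t,s,z$ have poles of orders $3,17,25$. Hence the birational map
\[(1:t:s:z)=(p:p^3t:p^{17}s:p^{25}z)\colon X\dashrightarrow X_F\]
sends $E$ into $e=0$. It is not constant on $E$, since $t^3z/s^2=\rho$. Thus neither this map nor its inverse contracts a curve. Both surfaces are normal and projective, so it is an isomorphism by Zariski's main theorem.
\end{proof}

\subsection{Cohomology of the tangent sheaf}
Let $X=X_F$. We recall the standard description of the cohomology of a weighted hypersurface \cite{Dolgachev}. We have $\omega_X=\Oh_X(5)\cdot\Omega$, where $\Omega$ is the Poincar\'e residue form. Up to nonzero constants, $\Omega$ is $dt\wedge ds/F_z$ in the chart $e=1$ and $dt\wedge ds/F_e$ in the chart $z=1$. For every $m$,
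\begin{gather*}
H^0(\Oh_X(m))=(S/F)_m,\qquad H^1(\Oh_X(m))=0,\\
H^2(\Oh_X(m))^\vee=(S/F)_{5-m}\cdot\Omega .
\end{gather*}
Let $J=(F_e,F_t,F_s,F_z)\subset S$. The form $e\,dt-3t\,de$ has weight $4$ and vanishes on the Euler vector field. Therefore
\[\eta=e\,(e\,dt-3t\,de)\otimes\Omega\]
is a regular section of $\Omega^1\otimes\Omega^2$ on $X\setminus P$.

\begin{lem}\label{lem: cohomology}
Let $X=X_F$ be quasismooth. The Kodaira--Spencer map identifies $S_{51}/J_{51}$ with $H^1(T_X)$, which has dimension $28$. The space $H^2(T_X)^\vee$ is one-dimensional, spanned by $\eta$.
\end{lem}

\begin{proof}
Let $\cE$ be the sheaf on $X$ of vector fields of weight zero on the punctured affine cone. We have the normal and Euler sequences
\begin{gather*}
0\to\cE\to\bigoplus_{m=1,3,17,25}\Oh_X(m)\xrightarrow{dF}\Oh_X(51)\to0,\\
0\to\Oh_X\to\cE\to T_X\to0 .
\end{gather*}
The first gives $H^1(\cE)=S_{51}/J_{51}$ and $H^2(\cE)^\vee=(S_4\,de\oplus S_2\,dt)\otimes\Omega$. The dual of $H^2(\Oh_X)\to H^2(\cE)$ is contraction with the Euler field, $de\mapsto e$, $dt\mapsto3t$:
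\[\langle e^4,et\rangle\,de\oplus\langle e^2\rangle\,dt\longrightarrow S_5=\langle e^5,e^2t\rangle .\]
It is surjective, and its kernel is spanned by $e^2dt-3et\,de$. So the second sequence gives $H^1(T_X)=H^1(\cE)$ and $H^2(T_X)^\vee=\CC\eta$.

Finally, $h^0(\cE)=1$ because $H^0(T_X)=0$, and $\dim S_m=1,2,7,13,51$ for $m=1,3,17,25,51$. Hence $h^1(\cE)=50-23+1=28$.
\end{proof}

\section{The cuspidal surfaces can be smoothed}\label{sec: smoothing}

We use the equivariant version of the usual gluing argument.

\begin{lem}\label{lem: gluing}
Let $X$ be a stable surface with T-singularities, one of which is a point $P$ of type $\frac1{25}(3,17)$. Suppose that an involution $\iota$ acts as $(t,s)\mapsto(-t,-s)$ near $P$ and as $-1$ on $H^2(T_X)$. Then $X$ has a formal deformation over $\CC[[\lambda]]$ that equals \eqref{eq: local} at $P$ and is locally trivial elsewhere. In particular, $P$ can be smoothed while the other singularities are kept.
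\end{lem}

\begin{proof}
The involution acts on the prescribed local deformations, at $P$ by $(x,y,u,\lambda)\mapsto(-x,-y,u,\lambda)$. Suppose that they have been glued equivariantly modulo $\lambda^n$. The obstruction to gluing them modulo $\lambda^{n+1}$ is a canonical class in $H^2(T_X)$. It is therefore $\iota$-invariant, and so it is zero.

The possible gluings form an affine space under $H^1(T_X)$. By averaging, $\iota$ fixes one of them. It then lifts to this extension, uniquely since $H^0(T_X)=0$. The identifications with the local models also form affine spaces, so they too can be chosen equivariantly. This completes the induction.

We obtain a formal arc in the subspace of $\Def(X)$ over which the other singularities are undeformed, and $\lambda\ne0$ on this arc. Hence $\lambda$ does not vanish identically on that subspace.
\end{proof}

\begin{cor}\label{cor: smoothable}
Every cuspidal RU-surface is smoothable, and it satisfies $\dim\TT^1=29$ and $\dim\TT^2=1$.
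\end{cor}

\begin{proof}
Since $\theta=0$, completing the square in $G$ makes $F$ even in $z$. Let $\iota$ be the involution $z\mapsto-z$. All weights are odd, so $(e:t:s:-z)=(-e:-t:-s:z)$, and $\iota$ acts near $P$ as $(t,s)\mapsto(-t,-s)$. In the chart $e=1$ we have $\eta=dt\otimes(dt\wedge ds)/z$ up to a constant, so $\iota^*\eta=-\eta$. Thus Lemma \ref{lem: gluing} applies. It also shows that $\TT^1\to H^0(\cT^1)=\CC$ is surjective, and the dimensions follow from \eqref{eq: local-global}.
\end{proof}

\section{The two components cross transversally}\label{sec: transversal}

The next lemma shows that $\theta$ obstructs the smoothing of $P$ to first order. We allow nilpotent coefficients in order to see that the obstruction has a simple zero along $\theta=0$.

\begin{lem}\label{lem: residue}
Let $R$ be a local Artinian $\CC$-algebra. Let $X_R$ be defined by a form \eqref{eq: F} with coefficients in $R$, and assume that the closed fibre $X$ is quasismooth. Suppose that $X_R$ extends to a deformation over $R[\varepsilon]/(\varepsilon^2)$ whose reduction to $\CC[\varepsilon]/(\varepsilon^2)$ is nontrivial at $P$. Then $\theta=0$ in $R$.
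\end{lem}

\begin{proof}
In the chart $z=1$ near $P$ we solve for $e$ as a function of $t,s$:
\[e=-(\alpha s^3+\theta t^3s+\tau t^{17})/G,\qquad G=F_e=\gamma\ \text{ at } t=s=0.\]
The first order deformations of $xy=u^5$ over $R$ are classified by $R[u]/(u^4)$, whose $\mu_5$-invariant part is $R$. So near $P$ the given extension is $xy=u^5+c\varepsilon$, with $c\in R$ a unit.

Let $U=X\setminus P$, and let $\xi\in H^1(U,T_{X_R/R})$ be the class of the extension. Pull it back to a punctured bidisc $V$ in the $(t,s)$-plane. The extension is trivialised by the coordinates $(x,u)$ on $t\ne0$ and by $(y,u)$ on $s\neq0$. Hence $\xi|_V$ is given by the \v Cech cocycle
\[\frac{c}{xy}(x\partial_x-y\partial_y)=\frac{c}{5t^5s^5}\,\delta,\qquad\delta=t\partial_t-s\partial_s .\]
The formula for $\eta$ makes sense over $R$. Contraction gives a class $\langle\xi,\eta\rangle\in H^1(U,\Omega^2_{X_R/R})$. Up to a nonzero constant, it is represented on $V$ by
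\[\varphi=\frac c5\cdot\frac{e^2-\frac32\delta(e^2)}{F_e}\cdot\frac{dt\wedge ds}{t^4s^5}.\]
To find the residue of $\varphi$, that is, its coefficient of $dt\wedge ds/ts$, we compute the middle factor modulo the $\delta$-stable ideal $(t^4,s^5)$. There
\[e^2\equiv2\alpha\theta\gamma^{-2}t^3s^4\quad\text{and}\quad\delta(t^3s^4)=-t^3s^4,\]
so the residue is $c\alpha\gamma^{-3}\theta$, a unit times $\theta$.

On the other hand, the residue vanishes by the residue theorem, whose proof over $R$ is as follows. The relative holomorphic de Rham complex resolves the constant sheaf $R$ on $U$, so $\langle\xi,\eta\rangle$ has an image in $H^3(U,R)$. By Mayer--Vietoris, the value of this image on a small sphere $S^3\subset V$ is, up to sign, the integral of $\varphi$ over a torus $|t|=|s|=\text{const}$. This is $(2\pi i)^2$ times the residue. But $S^3$ maps to a multiple of the link of $P$, and the link bounds in $U$ because $X$ is compact.
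\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Write $X=X_F$, with $F$ even in $z$ if $X$ is cuspidal. Choose a complement $L$ of $J_{51}$ in $S_{51}$, and let $H$ be the germ of $F+L$ at $F$. It carries a locally trivial family of RU-surfaces. By Lemma \ref{lem: cohomology}, the classifying map embeds $H$ in $\Def(X)$ as a smooth subgerm with tangent space $H^1(T_X)$. The smoothing parameter $\lambda$ of $P$ vanishes on $H$.

If $X$ is nodal, Lemma \ref{lem: residue} with $R=\CC$ gives $\TT^1=H^1(T_X)$. So $\Def(X)=H$, which proves (1).

Let $X$ be cuspidal. The coefficient $\theta$ is a coordinate on $H$, because the monomial $t^3sz$ occurs in no element of
\[J_{51}=S_1F_e+S_3F_t+S_{17}F_s+S_{25}F_z.\]
Indeed, the first three summands are even in $z$, and $F_z=2\gamma ez$.

By Corollary \ref{cor: smoothable}, $\Def(X)=(\kappa=0)\subset(\CC^{29},0)$ for one function $\kappa$ without linear term, and $d\lambda\neq0$ on $\TT^1$. Extend $\lambda$ to a coordinate on $\CC^{29}$. Then $H=(\lambda=0)$, and we may write $(\CC^{29},0)=H\times(\CC_\lambda,0)$. Since $H\subset\Def(X)$, we have
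\[\kappa=\lambda h,\qquad h(0)=0 .\]
Let $R$ be any Artinian quotient of $\Oh_H/(h|_H)$. Then $\kappa$ vanishes in $R[\lambda]/(\lambda^2)$, so the semiuniversal family restricts to a deformation over this ring. Lemma \ref{lem: residue} gives $\theta=0$ in $R$. By Krull's intersection theorem, $h|_H$ divides $\theta$. As $\theta$ is a coordinate and $h(0)=0$, the quotient is a unit.

After multiplying $\kappa$ by a unit we thus have $h|_H=\theta$. Then $\lambda$ and $h$ are part of a coordinate system, and renaming $h$ as $\theta$ proves (2).

The branch $\theta=0$ has smooth general fibre, so it is the germ of $\MG$, while the branch $\lambda=0$ is the germ of $\MRU$. They meet in the cuspidal locus, which therefore has dimension $27$. This locus is irreducible, being the image of an open subset of the hyperplane $\theta=0$ in $S_{51}$.
\end{proof}

\section{Surfaces with a second T-singularity}\label{sec: two}

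The I-surfaces with a single point of type $\frac14(1,1)$, respectively $\frac1{18}(1,5)$, form divisors in $\MG$ \cite[Cor.~1.2]{FPRR}. Denote their closures by $\mathfrak D_2$ and $\mathfrak D_3$, and the closure of the cuspidal locus by $\mathfrak D_5$. The three results below are due to \cite[\S5]{CFPRR}. The first was obtained there by deforming the canonical ring.

\begin{prop}\label{prop: 3+5}
The component $\MRU$ contains a divisor whose general member has singularities $\frac19(1,5)+\frac1{25}(1,14)$. This divisor, $\mathfrak D_3$ and $\mathfrak D_5$ contain a common $26$-dimensional family of surfaces with singularities $\frac1{18}(1,5)+\frac1{25}(1,14)$.
\end{prop}

\begin{proof}
Let $F=eG+s^3$ with $G$ general, and let $X=X_F$. By Bertini's theorem the cone is smooth away from $e=s=0$, where $F_e=\gamma z^2$. So the only singular points of $X$ are $P$ and $Q=(0:1:0:0)$.

Since $G$ contains $t^{11}s$, the functions $e,G,z$ are local coordinates on the chart $t=1$, which is $\frac13(1,2,1)$. Modulo $(e,G)$, the function $s$ is a nonzero multiple of $z^2$. In the Jacobian algebra of $F$ we have $e,G\in(s^2)$ and $s^2\,\partial s/\partial z=0$. Hence this algebra is $\CC[z]/(z^5)$, with $s$ a unit times $z^2$. Thus $Q$ is $(xy=z^6)\subset\frac13(1,2,1)$, of type $\frac1{18}(1,5)$, and $t^{17}$, $t^3sz$ give a basis of $\cT^1_Q=\langle1,z^3\rangle$.

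It follows that $F+\theta t^3sz+\tau t^{17}$ induces the semiuniversal deformation $xy=z^6+az^3+b$ of $Q$. The loci $\tau=0$ and $b=0$ agree, since both say that the surface contains the fixed point of $\mu_3$. So for small parameters, $\tau=0\ne\theta$ gives a point $\frac19(1,2)\cong\frac19(1,5)$, and $\theta=0\ne\tau$ gives a cuspidal RU-surface.

The forms with $\tau=0$, respectively $\tau=\theta=0$, depend on $50$, respectively $49$, parameters. The group of graded automorphisms of $S$ has dimension $23$, and it acts with finite stabilisers on the forms in question. Each isomorphism class is a finite union of orbits, because $S/F$ is the section ring of a fifth root of $K_X$. So the two families have $27$ and $26$ moduli.

It remains to show that $X\in\mathfrak D_3$. In the proof of Lemma \ref{lem: cohomology}, the map $dF$ now has cokernel $\cT^1_Q$. Since $S_{51}\to\cT^1_Q$ is surjective, the image of $dF$ still has $H^1=H^2=0$. So again $H^2(T_X)^\vee=\CC\eta$. As in Corollary \ref{cor: smoothable}, Lemma \ref{lem: gluing} smooths $P$ and keeps $Q$.
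\end{proof}

\begin{prop}
The intersection $\mathfrak D_2\cap\mathfrak D_3$ contains a $26$-dimensional family of surfaces with singularities $\frac14(1,1)+\frac1{18}(1,5)$.
\end{prop}

\begin{proof}
Here we follow \cite[\S5.4]{CFPRR}. In $\PP(1,1,2,3,5)$ consider
\[x_0y-x_1^3=\mu u,\qquad z^2=\nu y^5+f(x_0,x_1,y,u),\]
where $f$ is a general form of degree $10$ without the monomial $y^5$. For $\mu=\nu=0$, Bertini's theorem leaves only the coordinate points $P_y$ and $P_u$ as singularities. At $P_y$, eliminating $x_0$ leaves a node in $\frac12(1,1,1)$, which is $\frac14(1,1)$. At $P_u$, the second equation makes $x_1$ a unit times $z^2$ modulo $(x_0,y)$, and we get $\frac1{18}(1,5)$ as above. Taking $\mu\ne0$ removes only $P_u$, and taking $\nu\neq0$ removes only $P_y$.

The surfaces with $\mu=\nu=0$ are double covers of $(x_0y=x_1^3)\cong\PP(1,2,9)$. The curve $f=0$ moves in a $\PP^{34}$ and $\dim\Aut\PP(1,2,9)=8$, so they have $26$ moduli.
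\end{proof}

For the last result we start from the numerical bounds of \cite[\S5.1]{CFPRR}, and replace the study of curve configurations by a computation with multiplicities.

\begin{prop}
No I-surface has exactly two singular points, of types $\frac1{25}(1,14)$ and $\frac14(1,1)$.
\end{prop}

\begin{proof}
Let $\tilde Y$ be the minimal resolution of such a surface $X$. The pullback of $K_X$ is
\[K=K_{\tilde Y}+\Delta,\qquad\Delta=\tfrac35A+\tfrac45B+\tfrac25C+\tfrac12D,\]
where $A,B,C$ is the chain $[3,5,2]$ and $D^2=-4$. Thus $K_{\tilde Y}^2=-3$. Let $\pi\colon\tilde Y\to Y$ be the map to the minimal model. Omitting pullbacks, write $K_{\tilde Y}=K_Y+\sum E_i$, where the $E_i$ are the $K_Y^2+3$ total exceptional curves.

Each $E_i$ contains a $(-1)$-curve and $10K$ is Cartier, so $KE_i\ge\frac1{10}$. Also $KK_Y>0$, because $K_Y$ moves. From $KK_{\tilde Y}=1$ we get
\[0<KK_Y=K_Y^2+\Delta K_Y\le\tfrac7{10}.\]
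So $K_Y^2=0$, there are three $E_i$, and $K_Y^\perp$ is negative semidefinite by the Hodge index theorem.

Let $a=(AE_1,AE_2,AE_3)$, and define $b,c,d$ likewise. Such a vector is nonnegative unless the curve is contracted by $\pi$, in which case one entry is $-1$ and the others are $0$ or $1$. We have
\[\textstyle\sum a_i=-A^2-2-K_YA,\qquad\pi_*A\cdot\pi_*B=AB+a\cdot b,\]
and similarly for the other curves. In particular $a_i\le1$ and $K_YC=0$. The bound on $\Delta K_Y$ then gives $K_YB=0$ and $K_Y(A+D)=1$. Setting $n=a+d$, we find $\sum b_i=3$, $\sum c_i=0$ and $\sum n_i=2$, while $KE_i\ge\frac1{10}$ reads
\[5n_i\ge11-a_i-8b_i-4c_i .\]
Since $(\pi_*B)^2=-5+b\cdot b\le0$, up to order $b$ is $(1,1,1)$ or $(2,1,0)$.

If $b=(1,1,1)$, then $\pi_*B\cdot\pi_*C=1$. So $C$ is not contracted, $c=0$, and $n\ge(1,1,1)$ entrywise.

If $b=(2,1,0)$, then $(\pi_*B)^2=0$, so $\pi_*B$ is orthogonal to all of $K_Y^\perp$. Hence $b\cdot c=-1$, and $c$ is $(0,-1,1)$ or $(-1,1,0)$. In the first case $n\ge(-1,2,2)$. In the second case, $K_YA=0$ would give $a\cdot b=-1$, so $A$ would be contracted with $a=(-1,1,1)$; but then $\pi_*A\cdot\pi_*C=2$, which is absurd. So $K_YA=1$, $a=0$, and $n\ge(0,0,3)$.

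Every case contradicts $\sum n_i=2$.
\end{proof}

\end{document}
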